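\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Almost periodic forces without almost periodic solutions]
{Almost Periodic Forces without Almost Periodic Solutions for Navier--Stokes and Other Semi-linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask whether a dissipative equation
$$
u'+Au=F(u)+f(t)\quad (*)
$$
inherits the Bohr almost periodicity of its force when nothing is assumed to be small. We prove that the answer is negative for every analytic parabolic equation which is globally stable for $f=0$ and in which some forced motion loses stability through a simple real multiplier. In particular, for every viscosity there is a smooth almost periodic force for which the Navier--Stokes system on $\T^2$ has no almost periodic solution, not even in distribution. For the same force there is no almost periodic Leray--Hopf solution on a thin three-dimensional torus. When noise is added, almost periodicity in distribution cannot hold uniformly in the intensity of the noise.
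\end{abstract}

\maketitle

\section{Introduction}

A continuous function $\varphi$ from $\R$ to a metric space is \emph{Bohr almost periodic} if for each $\varepsilon>0$ there is $l>0$ such that every interval of length $l$ contains an \emph{$\varepsilon$-almost period}. This is a number $\tau$ for which $\varphi(t+\tau)$ is $\varepsilon$-close to $\varphi(t)$ for all $t$. A basic problem is to decide whether an equation
\begin{equation}\label{eqE}
u'+Au=F(u)+f(t)
\end{equation}
with an almost periodic force $f$ has an almost periodic solution.

For a periodic force, dissipativity and a fixed point theorem give a periodic solution. For an almost periodic force, the known theorems also require smallness, monotonicity, stability or separation of solutions \cite{AP,LZ,Sch,Zh}. Cheban and Liu \cite{CL} treated the stochastic equation
\begin{equation}\label{eqS}
dx=(-Ax+F(t,x))dt+G(t,x)dW .
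\end{equation}
They showed that if $e^{-tA}$ is exponentially stable and the Lipschitz constants of $F$ and $G$ are small, then the bounded solution has, in distribution, the recurrence of the coefficients. Separation and Lyapunov conditions are used instead in \cite{LLW,LW}.

The best known test case is the two-dimensional Navier--Stokes system. Periodic forces of any size produce periodic solutions \cite{Yu60}. Almost periodic solutions were obtained for small forces by Foias \cite{Fo} and Prouse \cite{Pr}; see also \cite{AP,CD}. As far as we know, it has been open since that work whether smallness can be dropped. With suitable noise it can. R.~Liu and Lu \cite{LL} found a solution quasi-periodic in distribution for quasi-periodic forces of any size and hypoelliptic noise, and Feng, Qu and Zhao \cite{FQZ} proved such a result for weakly dissipative equations in $\R^d$ with nondegenerate noise.

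Almost periodic equations with bounded solutions and no almost periodic solution were constructed by Opial \cite{Op}, Fink and Frederickson \cite{FF}, Zhikov and Levitan \cite{ZL} and Johnson \cite{Jo}; see also \cite{Fu,SY}. These examples are scalar or linear, or reduce to such equations, and most of them use time-dependent coefficients designed for the purpose. In \eqref{eqE} the operators $A$ and $F$ are given, only an additive force can be chosen, and every solution in an infinite-dimensional attractor has to be excluded.

In this paper we show that smallness cannot be dropped, and that this is a general consequence of instability. The force is a limit of periodic forces. This scheme goes back to Millionshchikov \cite{Mi} and to Anosov and Katok \cite{AK}. What is new is the inductive step. It produces pairs of periodic forces, arbitrarily close to each other, such that the first makes all solutions converge while the second magnifies arbitrarily small perturbations to a size which does not depend on the pair. The step requires no description of the attractor.

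The paper has the following plan.

The second section fixes the setting and introduces the pieces of trajectories, called blocks, from which the force is assembled.

The third section concerns linearized equations. It defines the loss of stability that we need and shows how to reproduce it (Lemma \ref{lStretch}).

The fourth section contains the inductive step (Proposition \ref{pStep}) and the main result (Theorem \ref{thMain}).

In the fifth section we prove that the Navier--Stokes system has no almost periodic solution for a suitable smooth almost periodic force, in dimension two (Theorem \ref{thNS2}) and in dimension three (Theorem \ref{thNS3}).

The sixth section returns to the setting of \cite{CL}. We find the exact admissible Lipschitz constant for a forced heat equation (Example \ref{exHeat}) and study small noise (Theorem \ref{thNoise}).

\section{Preliminaries}

\subsection{The equation}

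Let $(H,|\cdot|)$ be a real Hilbert space and $A$ a positive self-adjoint operator with compact resolvent. Put $H_s:=D(A^s)$ and $H_\infty:=\bigcap_sH_s$. Fix $\gamma\in[0,1)$. The phase space is $X:=H_\gamma$, with norm $\|x\|:=|(1+A)^\gamma x|$. Solutions of \eqref{eqE} are mild solutions in $X$, and forces are bounded measurable functions with values in $H$.

\begin{definition}\label{defC}
We consider the following conditions.
\begin{enumerate}
\item[(C1)] $F(0)=0$ and $F:X\to H$ is real analytic. For each $s\ge0$ the map $F:H_{s+\gamma}\to H_s$ is $C^\infty$, and each of its derivatives is bounded on bounded sets.
\item[(C2)] For every $M>0$ there is $R\ge1$ with the following property. For each $r>0$ there are $C,t_0>0$ such that, if $\sup|f|\le M$ and $\|u(s)\|\le r$, then $u$ exists on $[s,\infty)$, $\|u(t)\|\le C$ for $t\ge s$, and $\|u(t)\|\le R$ for $t\ge s+t_0$.
\item[(C3)] For $f=0$ the solutions tend to $0$ in $X$, uniformly for initial values in bounded sets.
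\end{enumerate}
\end{definition}

A fourth condition will be added in Definition \ref{defCross}.

\subsection{Recurrence}

The \emph{hull} $\mathcal H(f)$ of an almost periodic force is the uniform closure of the set of its translates. Following Shcherbakov \cite{Sch}, a solution $u:\R\to X$ with force $g$ is \emph{comparable} if $g(\cdot+t_n)\to g$ implies $u(\cdot+t_n)\to u$ locally uniformly.

As in \cite{CL}, the space $\mathcal P(H)$ of Borel probability measures carries the metric
$$
\beta(\mu,\mu'):=\sup\Big\{\Big|\int\phi\,d\mu-\int\phi\,d\mu'\Big|:\ \mathrm{Lip}(\phi)+\sup|\phi|\le1\Big\}.
$$
For Dirac measures, $\beta(\delta_x,\delta_y)=2|x-y|/(2+|x-y|)$. A process is \emph{almost periodic in distribution} if its laws form a Bohr almost periodic function $\R\to\mathcal P(H)$.

A \emph{random solution} of \eqref{eqE} is a process on $\R$ whose paths are almost surely solutions. It is \emph{bounded in probability} if $\sup_t\mathbb P(\|u(t)\|>r)\to0$ as $r\to\infty$. Bounded deterministic solutions are a special case.

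\subsection{Blocks}

\begin{definition}
A \emph{block} of length $T\ge1$ is a $C^\infty$ function $w:[0,T]\to H_\infty$ which vanishes near $0$ and near $T$. Its \emph{force} is
$$
\Phi(w):=w'+Aw-F(w).
$$
\end{definition}

Thus $w$ solves \eqref{eqE} with $f=\Phi(w)$, and $\Phi(w)$ also vanishes near both ends. We write $vw$ for the block ``$v$ followed by $w$'', and $w^j$ for $j$ repetitions of $w$. A concatenation of given blocks is a \emph{word} in them. We use the increasing norms
$$
|w|_k:=\max_{j\le k}\ \sup_t|(1+A)^kw^{(j)}(t)|,\qquad k=0,1,\dots
$$

Let $u$ be the solution with force $\Phi(w)$ and $u(0)=x$. Set
$$
P_w(x):=u(T),\qquad D_w(x):=\max_{0\le t\le T}\|u(t)-w(t)\|,\qquad L_w:=DP_w(0).
$$
Then $P_w(0)=0$, $P_{vw}=P_w\circ P_v$ and $L_{vw}=L_wL_v$. The operator $L_w$ is the time-$T$ map of the linear equation
\begin{equation}\label{eqLin}
\xi'+A\xi=DF(w(t))\xi .
\end{equation}
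Its nonzero eigenvalues are the \emph{multipliers} of $w$. We denote the spectral radius by $\rho$.

The following facts are standard consequences of the variation of constants formula and parabolic smoothing \cite[Ch.~3]{He}.

\begin{lemma}\label{lStd}
Assume (C1) and (C2).
\begin{enumerate}
\item On a bounded time interval, the solution is a Lipschitz function of the initial value in $X$ and of the force in $L^\infty(H)$, on bounded sets of these data.
\item $P_w$ is smooth and $L_w$ is compact. The map $w\mapsto L_w$ is real analytic on every finite-dimensional space of blocks of a given length.
\item A solution $u$ with force $\Phi(w)$ is $C^\infty$ with values in $H_\infty$ for $t>0$. For $t_0>0$ and every $k$, the norm $|u-w|_k$ taken over $[t_0,T]$ tends to $0$ as $u(0)\to0$.
\end{enumerate}
\end{lemma}

\section{Linear equations}

A \emph{segment} is a family of blocks $w_\sigma$ of the same length which depends affinely on a parameter $\sigma$ in a compact interval. We write $L_\sigma:=L_{w_\sigma}$.

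\begin{definition}\label{defCross}
An interior point $\sigma_*$ is a \emph{crossing of rank $d$} if for $\sigma$ near $\sigma_*$
$$
L_\sigma=\lambda_\sigma\Pi_\sigma+S_\sigma,\qquad \Pi_\sigma S_\sigma=S_\sigma\Pi_\sigma=0,\qquad \rho(S_\sigma)<1,
$$
where the real numbers $\lambda_\sigma$ and the rank $d$ projections $\Pi_\sigma$ are analytic in $\sigma$, and $|\lambda_\sigma|-1$ has the sign of $\sigma-\sigma_*$.

The crossing is \emph{simple} if $d=1$. In that case we write $\Pi_\sigma=\ell_\sigma(\cdot)e_\sigma$, with $\|e_\sigma\|=1$ and $e_\sigma$ continuous, and call $e_{\sigma_*}$ the \emph{critical vector}. Our last condition is
\begin{enumerate}
\item[(C4)] some segment of blocks has a simple crossing.
\end{enumerate}
\end{definition}

An eigenvalue is \emph{dominant} if its modulus exceeds that of all other points of the spectrum. A simple dominant eigenvalue of a real operator is real. It persists under small perturbations and is analytic in parameters \cite{Ka}.

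\begin{remark}\label{remCross}
Suppose that $L_\sigma$ has a simple dominant eigenvalue on an interval, with modulus less than $1$ at the left end and greater than $1$ at the right end. Then the interval contains a simple crossing, because the zeros of the analytic function $|\lambda_\sigma|-1$ are isolated.
\end{remark}

\begin{lemma}\label{lStretch}
Let $\sigma_*$ be a crossing of any rank and let $z$ be a block. Suppose that the restriction of $\Pi_{\sigma_*}L_z$ to the range of $\Pi_{\sigma_*}$ has a simple dominant eigenvalue $\mu\ne0$, with unit eigenvector $e$. Then for all large $N$ the segment $zw_\sigma^N$ has a simple crossing $\sigma_N$. As $N\to\infty$, $\sigma_N\to\sigma_*$ and the critical vectors tend to $e$ up to sign.
\end{lemma}

\begin{proof}
In a small neighbourhood of $\sigma_*$ the function $|\lambda_\sigma|$ is strictly increasing, and $\|S_\sigma^j\|\le C\theta^j$ with $\theta<1$. For large $N$, the points of this neighbourhood where $1/2\le|\lambda_\sigma^N\mu|\le2$ form a compact interval $I_N$. These intervals shrink to $\sigma_*$. Uniformly on $I_N$,
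$$
\lambda_\sigma^{-N}L_\sigma^NL_z=\Pi_\sigma L_z+\lambda_\sigma^{-N}S_\sigma^NL_z\longrightarrow\Pi_{\sigma_*}L_z
$$
in operator norm. The limit has the simple dominant eigenvalue $\mu$, with eigenvector $e$. Hence on $I_N$ the operator $L_\sigma^NL_z$ has a simple dominant eigenvalue $\lambda_\sigma^N(\mu+o(1))$, with eigenvector $e+o(1)$. The modulus of this eigenvalue tends to $1/2$ at the left end of $I_N$ and to $2$ at the right end. Now apply Remark \ref{remCross}.
\end{proof}

\section{Semi-linear equations}

In this section (C1)--(C4) hold. Fix a segment as in (C4), a number $M$ greater than $|\Phi(w_\sigma)|_0$ for all its members, and the corresponding $R$ from (C2). A block $w$ is \emph{admissible} if $|\Phi(w)|_0<M$.

Let $\mathcal B$ be the set of all states that can be reached from the ball $\|x\|\le R$, in any time $t\ge0$, by forces bounded by $M$. This set is bounded and is invariant for all such forces. It absorbs every solution and contains every solution which is bounded on $\R$.

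\subsection{Cones and arcs}

Let $w$ be a block with $L_w=\lambda\,\ell(\cdot)e+S$, where $\ell(e)=1$, $Se=0$, $\ell\circ S=0$, $|\lambda|>1$ and $\rho(S)<1$. Put $x^-:=x-\ell(x)e$. Choose an equivalent norm $|\cdot|_-$ on $\ker\ell$ in which $S$ is a strict contraction, and let
$$
K_\kappa:=\{x:\ |x^-|_-\le\kappa|\ell(x)|\}.
$$
A \emph{$(\kappa,s)$-arc} is a continuous curve in $K_\kappa\cap\{|\ell|\le s\}$ which starts at $0$ and ends at a point with $|\ell|=s$. A curve \emph{begins with} an arc if some initial part of it is such an arc.

\begin{lemma}\label{lCone}
There is $a>1$, and for each $\kappa>0$ there is $r(\kappa)>0$, such that the following holds for $0<s\le r\le r(\kappa)$ and $j\ge0$. The image of a $(\kappa,s)$-arc under $P_w^j$ begins with a $(\kappa,\min\{a^js,r\})$-arc.
\end{lemma}

\begin{proof}
Take $a\in(1,|\lambda|)$. On $K_\kappa$ we have $\|x\|\le C_\kappa|\ell(x)|$ and $P_w(x)=L_wx+o(\|x\|)$. So if $x\in K_\kappa$ and $|\ell(x)|$ is small enough, then
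$$
|\ell(P_wx)|\ge a|\ell(x)|,\qquad |(P_wx)^-|_-\le\kappa a|\ell(x)|\le\kappa|\ell(P_wx)|.
$$
This proves the case $j=1$, and the general case follows by induction.
\end{proof}

An \emph{open cone} is an open set $\mathcal C\subset X\setminus\{0\}$ which is invariant under multiplication by nonzero real numbers. A \emph{$(\mathcal C,s)$-arc} is a continuous curve in $(\mathcal C\cup\{0\})\cap\{\|x\|\le s\}$ from $0$ to a point of norm $s$.

\begin{definition}\label{defStage}
Let $c>0$. A \emph{$c$-stage} of length $T$ consists of a segment $w_\sigma$, two blocks $p,q$ and an open cone $\mathcal C$. All these blocks are admissible and of length $T$, and the following conditions hold:
\begin{enumerate}
\item[(S1)] the segment has a simple crossing $\sigma_*$ whose critical vector lies in $\mathcal C$;
\item[(S2)] $P_p^j\to0$ uniformly on $\mathcal B$ as $j\to\infty$;
\item[(S3)] there is $c'>c$ such that for each $s>0$ one can find $k$ for which every $(\mathcal C,s)$-arc contains a point $x$ with $D_{q^k}(x)>c'$.
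\end{enumerate}
\end{definition}

Thus $p$ erases all perturbations, while $q$ magnifies some arbitrarily small ones to a size greater than $c$.

\begin{lemma}\label{lFirst}
A $c$-stage exists for some $c>0$.
\end{lemma}

\begin{proof}
Use the segment fixed above and the zero block $p=0$. Then (S2) follows from (C3). Let $q=w_\sigma$, with $\sigma>\sigma_*$ so close to $\sigma_*$ that $\ell_\sigma(e_{\sigma_*})\ne0$. Apply Lemma \ref{lCone} to $q$, taking $\kappa$ so large that the interior $\mathcal C$ of $K_\kappa$ contains $e_{\sigma_*}$.

Every $(\mathcal C,s)$-arc begins with a $(\kappa,s')$-arc, where $s'>0$ depends only on $s$. For some $k=k(s)$ its image under $P_q^k$ therefore contains a point of norm at least $r(\kappa)/\|\ell_\sigma\|$. So (S3) holds for every smaller $c$.
\end{proof}

\subsection{The inductive step}

The next proposition makes $p$ and $q$ as close as we like without changing $c$.

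\begin{prop}\label{pStep}
Let a $c$-stage $(w_\sigma,p,q,\mathcal C)$ of length $T$, integers $n,m_0\ge1$ and a number $\varepsilon>0$ be given. Then there is a $c$-stage $(w'_\sigma,p',q',\mathcal C')$, whose length is a multiple of $T$ greater than $T$, with the following properties:
\begin{enumerate}
\item[(a)] $p'$ and $q'$ are the ends of the segment $w'_\sigma$, and for all $\sigma$
$$
|w'_\sigma-p'|_n+|\Phi(w'_\sigma)-\Phi(p')|_n\le\varepsilon;
$$
\item[(b)] $\Phi(p')$ is $\varepsilon$-close in $|\cdot|_n$ to the force of a word in $p$, $q$ and the $w_\sigma$;
\item[(c)] the domain of $p'$ contains an interval $E$ of length $\tau$, immediately followed by an interval $E'$ of length $mT$. Their endpoints lie in $T\Z$, $m\ge m_0$ and $mT\ge2\tau$. On $E'$ the functions $p'$ and $\Phi(p')$ are $\varepsilon$-close in $|\cdot|_n$ to $p^m$ and $\Phi(p^m)$. At some point of $E$ the block $p'$ is at distance at least $c$ in $X$ from a word in $p$ and $q$ placed on $E$.
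\end{enumerate}
\end{prop}

\begin{proof}
Let $c'>c$ be as in (S3) and fix $c''\in(c,c')$. Write $e_*:=e_{\sigma_*}$ and $\ell_*:=\ell_{\sigma_*}$.

\emph{Step 1. Two blocks near the crossing.} Choose $\sigma_-<\sigma_*<\sigma_+$ so close together that the decomposition of Definition \ref{defCross} holds on $[\sigma_-,\sigma_+]$, and on this interval
\begin{equation}\label{eqClose}
|w_\sigma-w_{\sigma_-}|_n+|\Phi(w_\sigma)-\Phi(w_{\sigma_-})|_n\le\varepsilon .
\end{equation}
We also require that $e:=e_{\sigma_+}$ lies in $\mathcal C$ and that $\ell:=\ell_{\sigma_+}$ satisfies $\ell(e_*)\neq0$. Put $P_\pm:=P_{w_{\sigma_\pm}}$.

Since $\rho(L_{\sigma_-})<1$, there are $r_-,C>0$ and $\theta<1$ such that
\begin{equation}\label{eqStable}
\|P_-^j(x)\|\le C\theta^j\|x\|\quad\text{for }\|x\|\le r_-,\ j\ge0 .
\end{equation}
From now on $K_\kappa$, $a$ and $r(\kappa)$ refer to the block $w_{\sigma_+}$. Take $\kappa$ so small that $K_\kappa\subset\mathcal C\cup\{0\}$, and put $r:=r(\kappa)$. Every $(\kappa,r)$-arc begins with a $(\mathcal C,r/\|\ell\|)$-arc. By (S3) there is $k$ such that
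\begin{equation}\label{eqAmp}
\text{every $(\kappa,r)$-arc contains a point $x$ with }D_{q^k}(x)>c'.
\end{equation}

\emph{Step 2. An excursion.} Apply (S3) to a short piece of the ray through $e_*$. This gives an arbitrarily small $x_0$ and an integer $k'$ with $D_{q^{k'}}(x_0)>c'$. Let $v:=q^{k'}p^{m'}$, of length $\tau$, and let $u$ be the solution with force $\Phi(v)$ and $u(0)=x_0$. It stays in $\mathcal B$. By (S2), taking $m'$ large makes $u(\tau-2T)$ as small as we like.

Let $\chi$ be a cut-off function equal to $0$ on $[0,\frac12]\cup[\tau-\frac12,\tau]$ and to $1$ on $[1,\tau-1]$, with fixed profiles on the two remaining intervals. Then
$$
y:=v+\chi(u-v)
$$
is a block, and $\Phi(y)=\Phi(v)$ outside these two intervals. On them $u-v$ is small in any prescribed norm, by Lemma \ref{lStd}(3) applied to $q$ and to $p^2$. Choose first $x_0$ and then $m'$. We obtain that $y$ is admissible and
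\begin{equation}\label{eqExc}
|\Phi(y)-\Phi(v)|_n\le\varepsilon/2,\qquad \max_t\|y(t)-v(t)\|>c'.
\end{equation}
The second inequality holds because $\|u-v\|<c'$ on the first and the last unit interval.

\emph{Step 3. The common part of the new blocks.} Put $z_0:=q^kyp^m$. Here $m\ge m_0$, $mT\ge2\tau$, and $m$ is so large that $\|P_{z_0}\|\le r_-/2$ on $\mathcal B$. This is possible by (S2) and the invariance of $\mathcal B$. Let $jT$ be the length of $z_0$.

On the linear span of $z_0$, $w_{\sigma_*}^j$ and $w_{\sigma_+}^j$, consider the three analytic functions
\begin{equation}\label{eqGen}
z\mapsto\ell_*(L_ze_*),\qquad z\mapsto\ell(L_ze_*),\qquad z\mapsto\ell(L_ze).
\end{equation}
The first is nonzero at $w_{\sigma_*}^j$, and the other two are nonzero at $w_{\sigma_+}^j$. Hence all three are nonzero at points $z$ arbitrarily close to $z_0$. By Lemma \ref{lStd}(1) and \eqref{eqAmp}, we can fix such a block $z$ so that:
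\begin{itemize}
\item $z$ is admissible and $|z-z_0|_n+|\Phi(z)-\Phi(z_0)|_n\le\min\{\varepsilon/2,\,c'-c\}$;
\item $\|P_z\|\le r_-$ on $\mathcal B$;
\item every $(\kappa,r)$-arc contains a point $x$ with $D_z(x)>c''$.
\end{itemize}
Define
$$
w'_\sigma:=zw_\sigma^N\quad(\sigma_-\le\sigma\le\sigma_+),\qquad p':=w'_{\sigma_-},\qquad q':=w'_{\sigma_+},
$$
$$
\mathcal C':=\{x:\ |\ell(L_zx)|>b\|x\|\}.
$$
Here $b>0$ is so small that $e_*,e\in\mathcal C'$, which is possible by the choice of $z$.

For every $N$ these blocks are admissible. Properties (a)--(c) follow from \eqref{eqClose} and \eqref{eqExc}, with $E$ and $E'$ the intervals occupied by $y$ and $p^m$ in $z_0$. It remains to check (S1)--(S3) for large $N$.

\emph{Step 4. Conditions (S1) and (S2).} Since $\ell_*(L_ze_*)\ne0$, Lemma \ref{lStretch} gives a simple crossing of $w'_\sigma$. Its critical vector is close to $\pm e_*$, and hence lies in $\mathcal C'$.

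On $\mathcal B$ we have $\|P_z(x)\|\le\min\{r_-,C'\|x\|\}$. By \eqref{eqStable}, for large $N$,
$$
\|P_{p'}(x)\|=\|P_-^N(P_zx)\|\le\tfrac12\|x\|\qquad(x\in\mathcal B).
$$
As $\mathcal B$ is invariant, (S2) follows.

\emph{Step 5. Condition (S3).} Choose $\kappa'\le\kappa$ with $K_{\kappa'}\subset\mathcal C'\cup\{0\}$, and put $r':=\min\{r(\kappa'),r\}$. For $x\in\mathcal C'$ and $i\ge0$,
$$
|\ell(L_{\sigma_+}^iL_zx)|\ge b\|x\|,\qquad |(L_{\sigma_+}^iL_zx)^-|_-\le C\theta_1^i\|x\|,
$$
with $\theta_1<1$. Fix $i$ with $C\theta_1^i\le\kappa'b/4$, and let $\Gamma:=P_+^i\circ P_z$. By differentiability there is $s_0>0$ such that
$$
\Gamma(x)\in K_{\kappa'},\quad |\ell(\Gamma x)|\ge\tfrac b2\|x\|\qquad\text{for }x\in\mathcal C',\ \|x\|\le s_0 .
$$
We may assume that $s_0\le r'/\|\ell\|$ and $bs_0/2\le r'$. None of these choices depends on $N$. Now take $N$ so large that
$$
a^{N-i}\,b/2\ge\max\{2\|\ell\|,\ r/s_0\}.
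$$

Let $s\le s_0$. The image of a $(\mathcal C',s)$-arc under $\Gamma$ begins with a $(\kappa',bs/2)$-arc, which is also a $(\kappa,bs/2)$-arc. We have $P_{q'}=P_+^{N-i}\circ\Gamma$, and we apply Lemma \ref{lCone} in two ways.
\begin{itemize}
\item With $\kappa'$ and $r'$: the image under $P_{q'}$ begins with a $(\kappa',\min\{2\|\ell\|s,r'\})$-arc. Therefore it begins with a $(\mathcal C',\min\{2s,s_0\})$-arc.
\item With $\kappa$ and $r$: if $s=s_0$, the image under $P_{q'}$ begins with a $(\kappa,r)$-arc.
\end{itemize}
Consequently, for each $s>0$ there is $k''$ such that the image of every $(\mathcal C',s)$-arc under $P_{q'}^{k''}$ begins with a $(\kappa,r)$-arc. That arc contains a point at which $D_z>c''$. Since $q'$ starts with $z$, the original arc contains a point at which $D_{(q')^{k''+1}}>c''$. This is (S3).
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thMain}
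Assume that conditions (C1)--(C4) hold. Then there is an almost periodic force $f\in C^\infty(\R,H_\infty)$, with $\sup|f|\le M$, for which the following statements are true.
\begin{enumerate}
\item $f$ is the limit, in every norm $|\cdot|_k$ on $\R$, of periodic forces $f_n$. For each $f_n$, equation \eqref{eqE} has a periodic solution which attracts all solutions.
\item There is $\alpha>0$ with the following property. For each $g\in\mathcal H(f)$ and $l>0$ there are a compact interval $I$, a time $s_0<\min I$ and a continuous function $U:I\to H$ such that
\begin{enumerate}
\item every solution with force $g$ and $\|u(s_0)\|\le R$ satisfies $|u-U|\le\alpha/2$ on $I$;
\item no map $\mu:\R\to\mathcal P(H)$ with $\beta(\mu(t),\delta_{U(t)})\le\alpha$ on $I$ has an $\alpha$-almost period in every interval of length $l$.
\end{enumerate}
\item For no force $g\in\mathcal H(f)$ does \eqref{eqE} have an almost periodic solution, or a random solution which is bounded in probability and almost periodic in distribution.
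\item For some $g\in\mathcal H(f)$ there is exactly one solution bounded on $\R$.
\item For some $g\in\mathcal H(f)$ there is no comparable solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Start with the stage of Lemma \ref{lFirst}, numbered $0$, and put $\varepsilon_0:=1$. Suppose that stage $n$ has been built, with length $T_n$ and blocks $p_n,q_n$. Let $u_n$ and $f_n$ be the $T_n$-periodic extensions of $p_n$ and $\Phi(p_n)$.

By (S2) and Lemma \ref{lStd}(1), there are $m_n$ and $\eta_n>0$ with the following property. If a force is bounded by $M$ and is $\eta_n$-close to $f_n$ on $[0,(m_n+3)T_n]$, then each of its solutions with $u(0)\in\mathcal B$ satisfies
\begin{equation}\label{eqTol}
\|u(t)-u_n(t)\|\le2^{-n}\quad\text{for }t\in[m_nT_n,(m_n+3)T_n].
\end{equation}
Obtain stage $n+1$ from Proposition \ref{pStep}, using the norm $|\cdot|_{n+1}$, the integer $m_0=m_n+3$ and
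$$
\varepsilon_{n+1}:=\min\{\varepsilon_n/2,\ \eta_n/8\}.
$$

For $n\ge1$, property (a) of stage $n$ and property (b) of stage $n+1$ give $|f_{n+1}-f_n|_n\le2\varepsilon_n$. Hence $f_n$ converges in every norm to a function $f$, which is almost periodic, and $|f-f_n|_0\le4\varepsilon_n$. By (S2), $u_n$ attracts all solutions with force $f_n$. This proves (1).

\emph{The hull.} By compactness of the circles $\R/T_n\Z$, the elements of $\mathcal H(f)$ are exactly the limits
$$
g=\lim_n f_n(\cdot+\theta_n),\qquad \theta_{n+1}\equiv\theta_n \pmod{T_n}.
$$
For such a limit, $|g-f_n(\cdot+\theta_n)|_0\le4\varepsilon_n$.

Let $a_n\in T_n\Z$ be the left end of the interval $E'$ of $p_{n+1}$, and put
$$
I_n:=[a_n+m_nT_n,\ a_n+(m_n+3)T_n].
$$
On $E'$ the force $g(\cdot-\theta_{n+1})$ differs from $f_n$ by at most $5\varepsilon_{n+1}\le\eta_n$. By \eqref{eqTol}, every solution with force $g$ and $u(a_n-\theta_{n+1})\in\mathcal B$ satisfies
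\begin{equation}\label{eqWin}
\|u(t-\theta_{n+1})-u_n(t)\|\le2^{-n}\qquad(t\in I_n).
\end{equation}

\emph{The excursions.} The interval $I_{n+1}$ contains a full cop{y} of the domain of $p_{n+1}$. Let $\tau_n\in T_n\Z$, $\tau_n\ge T_n$, be the length of the interval $E$ in this copy. Let $t_n\in E$ be the point given by (c), and let $J_n$ be the initial part of $E'$ of length $\tau_n$. On $E'$ the function $u_{n+1}$ is $\varepsilon_{n+1}$-close to $u_n$. Moreover, for $n\ge1$ every word in $p_n,q_n$ is $\varepsilon_n$-close to $u_n$. Therefore, for large $n$,
\begin{equation}\label{eqJump}
\begin{aligned}
\|u_{n+1}(t_n+\tau_n)-u_{n+1}(t_n)\|&\ge c-\varepsilon_n-\varepsilon_{n+1}\ge c/2,\\
\|u_{n+1}(t+\tau_n)-u_{n+1}(t)\|&\le2\varepsilon_{n+1}\qquad(t\in J_n).
\end{aligned}
\end{equation}

(2). The functions $u_n$ take values in $\mathcal B$ and solve \eqref{eqE} on $\R$ with forces bounded by $M$. By smoothing they are uniformly bounded in $H_{\gamma'}$ for $\gamma<\gamma'<1$. Interpolation turns the first line of \eqref{eqJump} into a lower bound in $H$ which does not depend on $n$. So the Dirac measures at $u_{n+1}(t_n+\tau_n)$ and $u_{n+1}(t_n)$ are at distance at least $8\alpha$, for some fixed $\alpha>0$.

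Take $n$ so large that $T_n\ge l$, $2^{-n}\le\alpha$ and $2\varepsilon_{n+1}\le\alpha$. After translating time by $\theta_{n+2}$, let $I:=I_{n+1}$, $s_0:=a_{n+1}-1$ and $U:=u_{n+1}$. Then (a) follows from \eqref{eqWin}.

Suppose that a map $\mu$ contradicts (b). By \eqref{eqJump}, $\beta(\mu(t+\tau_n),\mu(t))\le3\alpha$ for $t\in J_n$. Since $J_n$ has length at least $l$, there is an $\alpha$-almost period which moves $t_n$ into $J_n$. It follows that $\beta(\mu(t_n+\tau_n),\mu(t_n))\le5\alpha$. But this distance is at least $8\alpha-2\alpha$, a contradiction.

(3). By (C2), a random solution which is bounded in probability satisfies $\|u(s_0)\|\le R$ almost surely, for every $s_0$. By (2), for no $l$ do its laws have an $\alpha$-almost period in every interval of length $l$. An almost periodic solution is bounded, so it is excluded too.

(4). Bounded solutions exist for every $g\in\mathcal H(f)$, by (C2) and compactness. Choose inductively $\theta_{n+1}$ in the middle third of $I_n$, with $\theta_{n+1}\equiv\theta_n\pmod{T_n}$. By \eqref{eqWin}, any two bounded solutions for the corresponding $g$ differ by at most $2^{1-n}$ on $[-T_n,T_n]$. Since $T_n\to\infty$, they coincide.

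(5). Along a subsequence, $f_{n+1}(\cdot+t_n)$ converges uniformly to some $g\in\mathcal H(f)$. Let $\theta_n$ be the phases of $g$, and put $s_n:=t_n-\theta_{n+2}$. Along that subsequence $g(\cdot+s_n)\to g$. Since $\tau_n$ is a period of $f_n$, we also have $g(\cdot+s_n+\tau_n)\to g$.

Let $u$ be a comparable solution. Since $g(\cdot+T_n)\to g$, we have $u(t)=\lim u(t+T_n)$, so $u$ is bounded by (C2). Both $u(s_n)$ and $u(s_n+\tau_n)$ tend to $u(0)$. This contradicts \eqref{eqWin} and \eqref{eqJump}.
\end{proof}

\section{Navier--Stokes equations}

Let $\T^2=(\R/2\pi\Z)^2$ and $\nu>0$. We consider
\begin{equation}\label{eqNS}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+f(t,x),\qquad \operatorname{div}u=0 .
\end{equation}
As usual, all fields have zero spatial mean, and $H$ is the space of such divergence-free fields in $L^2$.

\begin{theorem}\label{thNS2}
For every $\nu>0$ there is a divergence-free force $f\in C^\infty(\R\times\T^2)$, almost periodic in $t$ together with all its derivatives, such that \eqref{eqNS} has no solution which is almost periodic in $H$. It also has no random solution which is almost periodic in distribution. All the conclusions of Theorem \ref{thMain} hold for $f$.
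\end{theorem}

Rescaling $u$ and $t$, we may assume that $\nu=1$. Let $A$ be the Stokes operator and $\gamma=3/4$. Condition (C1) holds because $F$ is quadratic and Sobolev spaces of order at least $3/2$ are algebras. Conditions (C2) and (C3) follow from the classical energy and enstrophy estimates \cite{Te} and smoothing.

The same estimates show that bounded subsets of $H$ are carried into bounded subsets of $X$ in unit time. A process which is almost periodic in distribution has tight laws in $H$. If it is a random solution, it is therefore bounded in probability in $X$. So Theorem \ref{thNS2} follows from Theorem \ref{thMain} once (C4) is proved.

We use the vorticity $\omega$. Let $w(t)=b(t)(-\psi_y,\psi_x)$, where $-\Delta\psi=\Lambda\psi$. Then \eqref{eqLin} becomes
\begin{equation}\label{eqVort}
\partial_t\omega=\Delta\omega-b(t)\{\psi,(1+\Lambda\Delta^{-1})\omega\},\qquad \{\psi,\phi\}:=\psi_x\phi_y-\psi_y\phi_x .
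\end{equation}
We first find a crossing of rank two among Kolmogorov flows, and then break the translation symmetry which makes it double. The continued fraction below is that of Meshalkin and Sinai \cite{MS}. The quadratic form is the familiar combination of enstrophy and energy; compare \cite{Ma}.

\begin{lemma}\label{lKol}
Some segment of blocks $\sigma b(t)(\sin2y,0)$, $0\le\sigma\le1$, has a crossing $\sigma_*$ of rank two. The range of $\Pi_{\sigma_*}$ is
$$
\{\operatorname{Re}(\zeta e^{ix}\varphi(y)):\ \zeta\in\mathbb C\}
$$
for some function $\varphi$. There are real numbers $c_1,c_2\ne0$ such that $\varphi$ has mean $c_1$ and
$$
\Pi_{\sigma_*}\operatorname{Re}(\zeta e^{ix})=c_2\operatorname{Re}(\zeta e^{ix}\varphi).
$$
Moreover, $\Pi_{\sigma_*}$ annihilates functions of $y$ alone.
\end{lemma}

\begin{proof}
Write $\omega=\sum\omega_ke^{i(mx+ny)}$ with $k=(m,n)\ne0$. Put $s_k:=1-4/|k|^2$ and $d_k:=s_k\omega_k$. For the flow $b(t)(\sin2y,0)$, equation \eqref{eqVort} reads
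\begin{equation}\label{eqFour}
\omega_{m,n}'=-|k|^2\omega_{m,n}-\tfrac{mb}2\,(d_{m,n-2}-d_{m,n+2}).
\end{equation}
This system has real coefficients. It splits into sectors according to $m$ and the parity of $n$, and sectors with opposite $m$ are complex conjugate. In each sector the form $Q(\omega):=\sum s_k|\omega_k|^2$ satisfies
\begin{equation}\label{eqQ}
(e^{8t}Q)'=-2e^{8t}\sum_k\frac{(|k|^2-4)^2}{|k|^2}\,|\omega_k|^2\le0 .
\end{equation}
Assume that $0\le b\le10$, and let $T$ be the length of the time interval.

\emph{The stable sectors.} For $m=0$ we have the heat equation.

For $m\ge2$ all $s_k$ are nonnegative. By \eqref{eqQ}, an eigenvector whose multiplier has modulus at least $1$ satisfies $Q=0$. It is then supported at $k=(2,0)$, and it evolves by the heat equation. This is a contradiction.

For $m=1$ and odd $n$, we have $s_{1,\pm1}=-1$ and $s_{1,\pm3}=3/5$, and all other $s_k$ are positive. Consider $\frac12\frac d{dt}\sum|s_k||\omega_k|^2$. The coupling terms cancel, except those between $n=1,3$ and those between $n=-1,-3$. Each of these pairs contributes, together with its damping, at most
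$$
-2|\omega_{1,\pm1}|^2-6|\omega_{1,\pm3}|^2+\tfrac{3b}5|\omega_{1,\pm1}||\omega_{1,\pm3}| .
$$
This form is negative definite, since $36<48$. Thus all multipliers of these sectors have modulus less than $1$.

\emph{The sector $m=1$, $n$ even.} Here $Q$ has exactly one negative square, at $n=0$. Let $L$ be the time-$T$ map and $\tilde L:=e^{4T}L$. By \eqref{eqQ}, $Q(\tilde L\omega)<Q(\omega)$ for $\omega\ne0$. So $\tilde L$ has no eigenvalue on the unit circle. Iterating forwards and backwards, we see that $Q\ge0$ on the stable subspace of $\tilde L$, and that $Q$ is negative definite on the unstable subspace. The latter therefore has dimension one.

Hence in this sector $L$ has a simple dominant real eigenvalue $\lambda$, and its other eigenvalues have modulus less than $e^{-4T}$. Let $\varphi$ be a real eigenvector and $\ell$ the dual functional. Then
\begin{equation}\label{eqSign}
Q(\varphi)<0,\qquad \text{and}\qquad \ell(\omega)\ne0\ \text{ whenever }Q(\omega)<0 .
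\end{equation}
In particular, the coefficient $c_1$ of $\varphi$ at $n=0$ is nonzero, and so is the value $c_2$ of $\ell$ on the mode $n=0$.

\emph{Instability for $b\equiv10$.} Write $n=2j$ and $d_j:=d_{1,2j}$. A solution of \eqref{eqFour} proportional to $e^{\mu t}$ corresponds to a decaying solution of
$$
a_jd_j=d_{j+1}-d_{j-1},\qquad a_j:=\frac{\mu+1+4j^2}{5s_{1,2j}} .
$$
For $\mu\ge0$ and $j\ge1$ we have $a_j\ge1$. Let $\kappa_j:=1/(a_j+1/(a_{j+1}+\cdots))$, which is continuous in $\mu$. Put $d_0=1$, and for $j\ge1$ put $d_j=(-1)^j\kappa_1\cdots\kappa_j$ and $d_{-j}=(-1)^jd_j$. This sequence decays faster than exponentially and solves the recurrence for $j\ne0$. It solves it for $j=0$ exactly when $\kappa_1=-a_0/2$.

At $\mu=0$ we have $-a_0/2=1/30$, $a_1=5$ and $a_2>4$, so that $\kappa_1>1/6$. As $\mu\to\infty$, $\kappa_1\to0$ and $-a_0/2\to\infty$. Thus there is an eigenvalue $\mu>0$. By the preceding paragraph it is the dominant one. Denote its eigenvector and functional by $\varphi_\mu$ and $\ell_\mu$.

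\emph{The crossing.} Let $b$ rise from $0$ to $10$, stay at $10$ for a time $t_*$, and return to $0$. Let $C_1$ and $C_2$ be the evolution maps of the two ramps. As $t_*\to\infty$,
$$
e^{-\mu t_*}L\longrightarrow\ell_\mu(C_1\,\cdot\,)\,C_2\varphi_\mu .
$$
The limit has the eigenvalue $\ell_\mu(C_1C_2\varphi_\mu)$. This number is nonzero by \eqref{eqSign}, because \eqref{eqQ} preserves the inequality $Q<0$. Hence $|\lambda|>1$ for large $t_*$.

Now replace $b$ by $\sigma b$. The eigenvalue $\lambda_\sigma$ is analytic on $[0,1]$, with $\lambda_0=e^{-T}$ and $|\lambda_1|>1$. So $|\lambda_\sigma|-1$ changes sign from minus to plus at some $\sigma_*$. The sectors $m=\pm1$ together give a crossing of rank two with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thNS2}]
Let $\Pi_x$ be the orthogonal projection onto the span of $\cos x$ and $\sin x$. Consider the block $v$ of length $1$ given by $\psi=\cos x\cos y$, $\Lambda=2$ and $b=\epsilon\chi(t)$, where $\chi\ge0$ is a nonzero bump function. Equation \eqref{eqVort} preserves parity under $(x,y)\mapsto(-x,-y)$. So $\Pi_xL_v\Pi_x$ is diagonal in the basis $\cos x,\sin x$.

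Expand the diagonal entries in $\epsilon$. The operator $\{\psi,\cdot\}$ is skew-symmetric in $L^2$. The entry belonging to $\phi\in\{\cos x,\sin x\}$ is therefore
$$
e^{-1}+\epsilon^2\sum_{\lambda}\Big(1-\frac2\lambda\Big)J(\lambda)\,\frac{|\mathsf P_\lambda\{\psi,\phi\}|^2}{|\phi|^2}+O(\epsilon^3).
$$
Here $\mathsf P_\lambda$ are the eigenprojections of $-\Delta$, the norms are those of $L^2$, and
$$
J(\lambda):=\iint_{0<s<t<1}\chi(s)\chi(t)\,e^{-(1-t+s)-\lambda(t-s)}\,ds\,dt>0 .
$$
We have
$$
\{\psi,\cos x\}=-\tfrac12\sin2x\sin y,\qquad \{\psi,\sin x\}=\tfrac12\cos2x\sin y+\tfrac12\sin y .
$$
The terms with $\lambda=5$ agree, so the two entries differ by $\epsilon^2J(1)/4+O(\epsilon^3)$. Fix $\epsilon$ so small that they are positive and distinct.

Let $z_j$ be the block $v$ preceded and followed by zero blocks of length $j$. Then $e^{2j}L_{z_j}\to\mathsf P_1L_v\mathsf P_1$ as $j\to\infty$. Use the coordinate $\zeta$ of Lemma \ref{lKol} on the range of $\Pi_{\sigma_*}$. In this coordinate the restriction of $\Pi_{\sigma_*}\mathsf P_1L_v\mathsf P_1$ is $c_1c_2$ times the matrix of $\Pi_xL_v\Pi_x$. It thus has a simple dominant eigenvalue, and so does the restriction of $\Pi_{\sigma_*}L_{z_j}$ for large $j$. Lemma \ref{lStretch} now gives a simple crossing, which is (C4).
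\end{proof}

We turn to dimension three. A \emph{Leray--Hopf solution on $\R$} is a weakly continuous weak solution in $L^\infty_{loc}L^2\cap L^2_{loc}H^1$ which satisfies the energy inequality from almost every initial time.

\begin{theorem}\label{thNS3}
Let $f$ be the force of Theorem \ref{thNS2}. For all sufficiently small $h>0$, system \eqref{eqNS} on $\T^2\times(\R/h\Z)$ with the force $(f,0)$ has no Leray--Hopf solution which is almost periodic in $L^2$.
\end{theorem}

\begin{proof}
We show that every Leray--Hopf solution $u$ which is bounded in $L^2$ on $\R$ is independent of $x_3$. Its horizontal part then solves the two-dimensional system, and Theorem \ref{thNS2} applies. Reductions of this kind are known from \cite{RS,BL}; we give a short argument.

Normalize the volume to $1$ and let $h\le2\pi$. The constants below do not depend on $h$. The energy inequality gives $|u(t)|\le C$. Let $\bar u$ be the average of $u$ in $x_3$, and let $\tilde u:=u-\bar u$. Call a time $s$ \emph{good} if $u(s)\in H^1$ and the energy inequality holds from $s$. Almost every time is good.

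For a good $s$, let $v$ be the $x_3$-independent solution with $v(s)=\bar u(s)$. It is global and strong, and $\int_s^{s+1}|\nabla v|^2\le C$. The difference $w:=u-v$ satisfies the usual weak--strong energy inequality
$$
|w(t)|^2+2\nu\int_s^t|\nabla w|^2\le|\tilde u(s)|^2+2\int_s^t|((w\cdot\nabla)v,w)| .
$$
Ladyzhenskaya's inequality on each horizontal slice, together with Poincar\'e's inequality, gives $|((w\cdot\nabla)v,w)|\le C|\nabla v||w||\nabla w|$. By Gronwall's lemma,
$$
\sup_{[s,s+1]}|w|^2+\int_s^{s+1}|\nabla w|^2\le C|\tilde u(s)|^2 .
$$
Now $|\tilde u|\le|w|$ and $|\tilde u|\le h|\nabla w|$. So $|\tilde u|\le C|\tilde u(s)|$ on $[s,s+1]$. If $h$ is small, there is also a good time $s'\in[s+\frac12,s+1]$ with $|\tilde u(s')|\le\frac12|\tilde u(s)|$. Iterating and letting $s\to-\infty$, we obtain $\tilde u=0$.
\end{proof}

\section{Applications}

\begin{example}\label{exHeat}
For $\mathcal L\ge0$ consider
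\begin{equation}\label{eqHeat}
u_t=u_{xx}+\mathcal L\,\phi(u)+h(t,x),\qquad \phi(u):=\frac u{1+u^2},
\end{equation}
on $(0,\pi)$ with Dirichlet conditions. This is an equation of the form \eqref{eqS} in $L^2(0,\pi)$, with $G=0$ and Lipschitz constant $\mathcal L$. The theorem of \cite{CL} applies when $\mathcal L<1/(2\sqrt2)$. We claim that
\begin{quote}
\emph{equation \eqref{eqHeat} has an almost periodic solution for every smooth almost periodic $h$ if and only if $\mathcal L\le1$.}
\end{quote}

If $\mathcal L\le1$, the $L^2$ distance between two solutions does not increase, and all solutions are precompact. Zhikov's theorem \cite{Zh} states that these two properties yield an almost periodic solution.

Let $\mathcal L>1$. Put $\bar u:=K\sin x$ and $v:=u-\bar u$. Then $v$ solves \eqref{eqE} with $\gamma=1/2$ and
$$
F(v)=\mathcal L\big(\phi(\bar u+v)-\phi(\bar u)\big),\qquad f=h-\bar u+\mathcal L\phi(\bar u).
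$$
Condition (C1) holds because $\phi$ is odd and analytic in a strip. Condition (C2) holds because $|F(v)|\le\mathcal L$ pointwise.

For $f=0$, the solutions from a bounded set eventually satisfy $\sup_x|v|\le C$, with $C$ independent of $K$. From then on $|F(v)|\le V_K|v|$, where
$$
V_K(x):=\mathcal L\sup\{|\phi'(z)|:\ |z-K\sin x|\le C\}.
$$
As $K\to\infty$, $V_K\to0$ in $L^1(0,\pi)$. For large $K$ we thus have $\int V_Kv^2\le\frac12\int v_x^2$, and (C3) follows.

Finally, take the segment $w_\sigma=-\sigma\chi(t)\bar u$, $0\le\sigma\le1$. Here $\chi$ is a bump function with ramps of length $1$ and a plateau $\chi=1$ of length $t_*$. By the Krein--Rutman theorem, each $L_\sigma$ has a simple dominant eigenvalue $\lambda_\sigma>0$. The inequality for $V_K$ gives $\lambda_0<1$. For $\sigma=1$, equation \eqref{eqLin} on the plateau is $\xi_t=\xi_{xx}+\mathcal L\xi$. Comparison with $\sin x$ gives
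$$
\lambda_1\ge e^{(\mathcal L-1)t_*-2(\mathcal L+1)},
$$
which exceeds $1$ for large $t_*$. Remark \ref{remCross} yields (C4), and Theorem \ref{thMain} proves the claim.
\end{example}

Now let \eqref{eqE} be either the system of Theorem \ref{thNS2} or the equation for $v$ in Example \ref{exHeat} with $\mathcal L>1$. Let $f$ be the force constructed for it. Consider
\begin{equation}\label{eqNoise}
du=(-Au+F(u)+f(t))dt+\epsilon\,G(t,u)dW .
\end{equation}
Here $W$ is a cylindrical Wiener process, and $G$ is continuous, bounded and Lipschitz in $u\in H$, all in the Hilbert--Schmidt norm.

\begin{theorem}\label{thNoise}
Let $\alpha$ be the constant of Theorem \ref{thMain}. For every $l>0$ there is $\epsilon_0>0$ with the following property. If $0\le\epsilon\le\epsilon_0$ and $u$ is a solution of \eqref{eqNoise} on $\R$ with $\sup_t\mathbb E|u(t)|^2<\infty$, then some interval of length $l$ contains no $\alpha$-almost period of the laws of $u$.
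\end{theorem}

\begin{proof}
By It\^o's formula, $\mathbb E|u(t)|^2\le C$ for all $t$, with $C$ independent of $u$ and of $\epsilon\le1$. Choose $r$ with $\mathbb P(|u(t)|>r)\le\alpha/16$ for all $t$. Take $I$, $s_0$ and $U$ from Theorem \ref{thMain}(2), with $g=f$. Choose $s<s_0$ so that every deterministic solution with $|u(s)|\le r$ satisfies $\|u(s_0)\|\le R$.

Let $u^0$ solve \eqref{eqE} with $u^0(s)=u(s)$, and put $w:=u-u^0$. On the event $|u(s)|\le r$ we have $|u^0-U|\le\alpha/2$ on $I$.

For the Navier--Stokes system, $|(F(u)-F(u^0),w)|\le C|\nabla u^0||w||\nabla w|$. On the same event, the integral of $|\nabla u^0|^2$ over $[s,\max I]$ is bounded by a constant. For the heat equation, $F$ is Lipschitz on $H$. In both cases It\^o's formula and Gronwall's lemma give
$$
\mathbb E\big[\,|w(t)|^2;\ |u(s)|\le r\,\big]\le C_l\,\epsilon^2\qquad(t\in I).
$$
For small $\epsilon$ it follows that $\mathbb P(|u(t)-U(t)|>3\alpha/4)\le\alpha/8$ on $I$. The law of $u(t)$ is then within $\alpha$ of $\delta_{U(t)}$, and Theorem \ref{thMain}(2b) applies.
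\end{proof}

Thus, if the noise creates a solution which is almost periodic in distribution, as it does in the settings of \cite{FQZ,LL}, then for these forces the gaps between its $\alpha$-almost periods tend to infinity as $\epsilon\to0$.

\begin{remark}
The forces constructed here are limit periodic. We do not know whether there is a smooth example with finitely many frequencies. We have also not treated the Navier--Stokes system with no-slip boundary conditions, for which the main missing ingredient is (C4).
\end{remark}

\end{document}
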